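\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oX}{\overline{X}}
\newcommand{\uX}{\underline{X}}

\title{Universal density estimates related to L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided inequalities which express the law of the supremum of a real L\'evy process, the entrance law of its
reflected excursions and its semigroup killed outside a half-line in terms of the marginal laws of the process.
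They hold at all times and levels, with absolute constants, and need no symmetry, scaling or moment condition.
We derive a general ballot theorem, the factorisation of the Dirichlet heat kernel of the half-line for non-symmetric
processes, and a version of L\'evy's maximal inequality for densities of symmetric unimodal processes.
We also show that the Harnack-type condition of Bogdan, Grzywny and Ryznar holds for every isotropic unimodal process,
and we prove a conjecture of Chaumont and Ma{\l}ecki.
\end{abstract}

\maketitle

\section{Introduction}

The density $p_t(x)$ of a real L\'evy process $X$ at time $t$ is accessible through Fourier analysis, and it has been
estimated for many classes of processes. Much less is known about the density $f_t(x)$ of the past supremum
$\oX_t=\sup_{s\le t}X_s$, the density $q_t^*(x)$ of the entrance law of the excursions above the infimum, and the transition
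density $q_t^*(x,y)$ of $X$ killed when it becomes negative. The Wiener--Hopf factorisation determines these functions
through multiple Laplace transforms, but inversion does not preserve inequalities.

The pointwise results that we know of concern either a special class of processes or a special region of the $(t,x)$ plane.
The stable case is treated in \cite{DS,Ku}, and local limit theorems in stable domains of attraction are proved in
\cite{VW,Do,DJ,DR}; see \cite{CWX} for recent work on the entrance law. The distribution function of $\oX_t$ is estimated in
\cite{KMR}. Chaumont and Ma{\l}ecki described $f_t(x)$ as $x\to0$ and as $t\to\infty$ in \cite{CM16}. In \cite{CM21},
which is our starting point, they showed that for small $t$ and large $x$, the comparability of $p_t(x)$ with $t\nu(x)$ passes
to $f_t(x)$, when the L\'evy density $\nu$ is regular enough. For the killed process, one expects the product of the free kernel
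and two survival probabilities, as found by Varopoulos \cite{Va} for diffusions. This was proved for isotropic stable processes
in \cite{CKS,BGR10}, and for symmetric processes under scaling or Harnack-type assumptions in \cite{BGR14,CK}.

Here we show that these three functions are governed by $p$ for every L\'evy process and in the whole $(t,x)$ plane.
Let $\kappa$ and $\kappa^*$ be the Laplace exponents of the ascending and descending ladder processes. Then
\[
q_t^*(x)\approx\frac{p_t(x)}{t\,\kappa(1/t,1/x)},\qquad
q_t^*(x,y)\approx\frac{p_t(y-x)}{t\,\kappa^*(1/t,1/x)\,\kappa(1/t,1/y)},
\]
\[
f_t(x)\approx\int_0^t p_s(x)\,\p(\oX_{t-s}\le\eps x)\,\frac{ds}s .
\]
In these formulas $p$ is to be averaged over a window of relative size $\eps$, and the constants depend on $\eps$ only.
So the estimates are sharp pointwise wherever $p$ varies by a bounded factor on the window. The underlying inequalities are
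between measures and do not even require densities.

The proofs rest on two inequalities between the renewal measure of the ladder process and its harmonic renewal measure.
They complement the convolution identities of \cite{AD,AC,CM21}. These identities are implicit equations for $q^*$.
Our inequalities allow us to discard the part of the convolution where the unknown function has to be known pointwise.

Section \ref{sec:not} contains the notation and these two inequalities. The main results are stated in Section \ref{sec:main},
first the estimates and then the exact asymptotics. Section \ref{sec:ex} gives applications to non-symmetric heat kernels,
unimodal processes and random walks. All proofs are in Section \ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:not}

We follow the notation of \cite{CM21} and refer to \cite[Chap.~VI]{Be} for fluctuation theory. The law of $X$ started from
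$x$ is $\p_x$, with $\p=\p_0$, and $\p^*_x$ is the law of the dual process. We write $\nu$ for the L\'evy measure,
$\uX_t=\inf_{s\le t}X_s$ and $\tau_0^-=\inf\{t>0:X_t<0\}$.

\medskip
\noindent{\it Throughout, $X$ is not a compound Poisson process and $|X|$ is not a subordinator.}
\medskip

The letters $c,C$ stand for positive absolute constants, unless another dependence is indicated, and $F\asymp G$ means that
$cG\le F\le CG$.

Let $Z=(\tau,H)$ be the ascending ladder process. It is a possibly killed bivariate subordinator, and with the usual
normalisation its Laplace exponent is given by Fristedt's formula
\begin{equation}\label{fris}
\kappa(\alpha,\beta)=\exp\Big(\int_0^\infty\frac{dt}t\int_{[0,\infty)}(e^{-t}-e^{-\alpha t-\beta x})\,\p(X_t\in dx)\Big).
\end{equation}
Its renewal measure on $[0,\infty)^2$ and its harmonic renewal measure on $[0,\infty)^2\setminus\{0\}$ are
\begin{equation}\label{gm}
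g(d\xi)=\int_0^\infty\p(Z_u\in d\xi)\,du,\qquad m(d\xi)=\int_0^\infty\p(Z_u\in d\xi)\,\frac{du}u .
\end{equation}
We set $h(x)=g([0,\infty)\times[0,x])$ and $\ell(t)=g([0,t]\times[0,\infty))$. The same objects for $-X$ are denoted by
$\kappa^*,g^*,m^*,h^*$. Put $U(dt,dx)=\p(X_t\in dx)\,dt$. This measure does not charge $\{x=0\}$. Differentiating
\eqref{fris} yields the known identity, see \cite{BD,AC},
\begin{equation}\label{mU}
m(dt,dx)=t^{-1}\ind_{\{x>0\}}U(dt,dx).
\end{equation}
In particular $g$ is carried by $\{0\}\cup(0,\infty)^2$.

Let $n^*$ be the excursion measure of $X-\uX$, let $\zeta$ be the lifetime and let $q_t^*(dx)=n^*(X_t\in dx,\,t<\zeta)$ be the
entrance law. By \cite[Lemma 1]{Ch},
\begin{equation}\label{gq}
g(dt,dx)={\tt d}^*\delta_{(0,0)}(dt,dx)+q_t^*(dx)\,dt,
\end{equation}
where ${\tt d}^*$ is the drift of the descending ladder time. Thus $\ell(t)={\tt d}^*+\int_0^tn^*(s<\zeta)\,ds$, which is denoted by
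${\tt d}^*+N^*(t)$ in \cite{CM21}. The killed semigroup is $q_t^*(x,dy)=\p_x(X_t\in dy,\,t<\tau_0^-)$, for $x,y>0$.

We use the Wiener--Hopf factorisation in the form $\kappa(\alpha,0)\kappa^*(\alpha,0)=\alpha$ and
\begin{equation}\label{WH}
\p(-\uX_t\in da,\,X_t-\uX_t\in db)\,dt=\int_{s\in[0,t]}g^*(ds,da)\,g(dt-s,db).
\end{equation}
Since $X_t-\uX_t$ has the law of $\oX_t$, this gives
\begin{equation}\label{supg}
\p(\oX_t\in dx)\,dt=\int_{s\in[0,t]}g^*(ds,[0,\infty))\,g(dt-s,dx).
\end{equation}
It also shows that $U$ is the convolution of $g$ with the image of $g^*$ under $(s,a)\mapsto(s,-a)$.

The next lemma is the bivariate form of a standard estimate, see \cite[Prop.~III.1]{Be}.

\begin{lemma}\label{lem:box}
For all $t,x>0$, we have $\ell(t)\asymp1/\kappa(1/t,0)$, $h(x)\asymp1/\kappa(0,1/x)$ and
\[
g([0,t]\times[0,x])\asymp\frac1{\kappa(1/t,1/x)}\asymp\ell(t)\wedge h(x).
\]
Moreover, $\kappa(\alpha,\beta)\le\kappa(\lambda\alpha,\lambda\beta)\le\lambda\kappa(\alpha,\beta)$ for $\lambda\ge1$.
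\end{lemma}

We now state our main tool. Points of the plane are written $\xi=(\xi_1,\xi_2)$ and are ordered coordinatewise.

\begin{theorem}\label{thm:key}
Let $Z$ be any possibly killed bivariate subordinator and define $g$ and $m$ by \eqref{gm}. Let $\varphi$ and $a$ be non-negative
Borel functions on $[0,\infty)^2$, with $\varphi=0$ on the axes. Then for $\eps\in(0,1)$ and $i\in\{1,2\}$,
\begin{align}
\iint\varphi(\xi+\eta)\ind_{\{\eta\le\eps(\xi+\eta)\}}\,m(d\xi)\,g(d\eta)&\ge\frac\eps4\int\varphi\,dg,\label{key1}\\
\iint\varphi(\xi+\eta)\,\xi_i\ind_{\{\xi_i\le a(\xi+\eta)\}}\,m(d\xi)\,g(d\eta)&\le\int a\varphi\,dg,\label{key2}\\
\iint\varphi(\xi+\eta)\,\xi_i\,m(d\xi)\,g(d\eta)&=\int\xi_i\,\varphi(\xi)\,g(d\xi).\label{key3}
\end{align}
\end{theorem}

For the ladder process, \eqref{key3} is Theorem 2.1 of \cite{CM21}, which goes back to \cite{AD,AC}. The inequalities have a
simple meaning, although we shall not use it. By \cite{PU}, $m$ is the intensity of the increasing faces of the concave majorant of $X$.
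Given the time and the height of the supremum, \eqref{key1} says that a single face accounts for all but a fraction $\eps$ of both,
with probability of order at least $\eps$. Inequality \eqref{key2} says that the faces of height at most $a$ have expected total
height at most $a$.

As $U$ is a convolution of $g$ with another measure, \eqref{key2} implies that for all non-negative Borel functions $\psi$ and $a$ on
$(0,\infty)\times\R$,
\begin{equation}\label{keyU}
\iint\psi(\xi+\omega)\,\xi_i\ind_{\{\xi_i\le a(\xi+\omega)\}}\,m(d\xi)\,U(d\omega)\le\int a\psi\,dU .
\end{equation}

\section{Main results}\label{sec:main}

The statements about densities are made under the following assumption.
\[
(AC)\qquad\text{\it For every $t>0$, the law of $X_t$ under $\p$ has a density $p_t$.}
\]
We then fix a jointly measurable version of $p$. The densities of $q_t^*(dx)$, $q_t^*(x,dy)$, $\p(\oX_t\in dx)$ and $h(dx)$ on
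$(0,\infty)$ exist, and are denoted by $q_t^*(x)$, $q_t^*(x,y)$, $f_t(x)$ and $h'(x)$. Statements about them hold for every $t>0$,
every starting point, and almost every value of the terminal variable.

\subsection{Estimates for all $t$ and $x$}
In this subsection $t>0$ and $\eps\in(0,1/2]$ are arbitrary. We begin with the entrance law.

\begin{theorem}\label{thm:q}
The following inequalities hold between measures on $(0,\infty)$:
\begin{equation}\label{q:meas}
\frac\eps8\,q_t^*(dx)\le\frac1t\int_{[0,\eps t]\times[0,\eps x]}g(ds,dz)\,\p(z+X_{t-s}\in dx)\le q_t^*(dx).
\end{equation}
Under $(AC)$, with $R=[(1-\eps)t,t]\times[(1-\eps)x,x]$,
\begin{equation}\label{q:dens}
c\,\inf_Rp\ \le\ t\,\kappa\Big(\frac1{\eps t},\frac1{\eps x}\Big)\,q_t^*(x)\ \le\ \frac C\eps\,\sup_Rp .
\end{equation}
\end{theorem}

By Lemma \ref{lem:box}, whenever $p$ is comparable to $p_t(x)$ on $R$, the density $q_t^*(x)$ is comparable to
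$p_t(x)\,(\ell(t)\wedge h(x))/t$. When $p_t(x)$ is of order $t\nu(x)$, $t$ is small and $x$ is large, this is the estimate
$\ell(t)\nu(x)$ of \cite{CM21}. When $x$ is small, it is the order $h(x)p_t(0)/t$ found in \cite{VW,DR,CM16}.

\begin{remark}\rm
The order $\eps$ in \eqref{q:meas} cannot be improved. For Brownian motion, $q_t^*(x)\asymp xp_t(x)/t$ and
$\kappa(\alpha,\beta)\asymp\sqrt\alpha+\beta$. If $x^2\ge2t$ and $\eps=t/x^2$, then $p\asymp p_t(x)$ on $R$, and the density of the middle
term is of order $p_t(x)/x\asymp\eps q_t^*(x)$. So the upper bound in \eqref{q:dens} is sharp even in the Gaussian tail.
\end{remark}

For the supremum, only an average in space is needed.

\begin{theorem}\label{thm:f}
The following inequalities hold between measures on $(0,\infty)$:
\begin{equation}\label{f:meas}
\frac\eps4\,\p(\oX_t\in dx)\le\int_0^t\frac{ds}s\int_{[0,\eps x]}\p(\oX_{t-s}\in dz)\,\p(z+X_s\in dx)\le2\,\p(\oX_t\in dx).
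\end{equation}
Under $(AC)$, with $\mu(y)=\int_0^\infty p_s(y)\,ds/s$,
\begin{align}
\frac\eps4f_t(x)&\le\int_0^t\e\big(p_s(x-\oX_{t-s});\,\oX_{t-s}\le\eps x\big)\frac{ds}s\le2f_t(x),\label{f:dens}\\
\frac\eps4h'(x)&\le\int_{[0,\eps x]}\mu(x-z)\,h(dz)\le2h'(x).\label{h:dens}
\end{align}
\end{theorem}

Thus, if $p_s(y)$ is comparable to $w(s)$ for $s\le t$ and $y\in[(1-\eps)x,x]$, then $f_t(x)$ is comparable to
$\int_0^tw(s)\p(\oX_{t-s}\le\eps x)\,ds/s$. Our third result concerns the killed process.

\begin{theorem}\label{thm:kill}
For every $x>0$, the following inequalities hold between measures in $y\in(0,\infty)$:
\begin{equation}\label{k:meas}
c\eps^3q_t^*(x,dy)\le\frac1t\int_0^{\eps t}\p\big(x+X_t\in dy,\,-\uX_s\le\eps x,\,X_s-\uX_s\le\eps y\big)ds\le q_t^*(x,dy).
\end{equation}
Under $(AC)$, with $R=[(1-\eps)t,t]\times[y-x-\eps y,\,y-x+\eps x]$,
\begin{equation}\label{k:dens}
c\,\inf_Rp\ \le\ t\,\kappa^*\Big(\frac1{\eps t},\frac1{\eps x}\Big)\kappa\Big(\frac1{\eps t},\frac1{\eps y}\Big)\,q_t^*(x,y)\
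\le\ \frac C{\eps^3}\,\sup_Rp .
\end{equation}
\end{theorem}

\subsection{Asymptotic results}
The same method gives equivalents when $x$ is large, or small, compared with the range of the process at time $t$.
The error bounds are explicit, so that $t$, $x$ and even the process may vary freely.

\begin{theorem}\label{thm:asy}
Assume $(AC)$, and let $t>0$, $\delta\in(0,1/2]$, $\gamma\ge0$ and $A\ge1$. For almost every $x>0$, the following holds for all $w>0$.
\begin{itemize}
\item[(a)] Let $0<a\le x/2$. Assume that $p_s(y)\le Asw$ on $(0,t]\times[\delta x,x]$ and that $|p_s(y)-sw|\le\gamma sw$ on
$(0,t]\times[x-a,x]$. Then
\[
\Big|\frac{f_t(x)}{tw}-1\Big|\vee\Big|\frac{q_t^*(x)}{\ell(t)w}-1\Big|\le2\Big(\delta+\gamma+\frac ax+A\,\p(\oX_t\ge a)\Big).
\]
\item[(b)] Let $0<a\le t/2$. Assume that $p_s(y)\le Aw$ on $[\delta t,t]\times(0,x]$ and that $|p_s(y)-w|\le\gamma w$ on
$[t-a,t]\times(0,x]$. Then
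\[
\Big|\frac{t\,q_t^*(x)}{h(x)w}-1\Big|\le2\big(\delta+\gamma+A\,\p(\oX_a\le x)\big).
\]
\end{itemize}
\end{theorem}

With $w=\nu(x)$, part (a) transfers the equivalence $p_t(x)\sim t\nu(x)$ to $f_t$ and $q_t^*$. In contrast with \cite{CM21},
$t$ does not have to stay bounded. With $w=p_t(0)$, part (b) turns a local limit theorem for $X$ into one for the entrance law.

The argument also settles the conjecture stated in \cite[Section 3.1]{CM21}, where $(AC)$ is not assumed. The main point is the second limit.

\begin{corollary}\label{cor:conj}
For every bounded continuous function $\varphi$ on $[0,\infty)$ which vanishes near $0$,
\[
\lim_{t\to0^+}\frac{\e\varphi(\oX_t)}t=\lim_{t\to0^+}\frac1{\ell(t)}\int\varphi(x)\,q_t^*(dx)=\int_{(0,\infty)}\varphi\,d\nu .
\]
\end{corollary}

\section{Examples and applications}\label{sec:ex}

\subsection{Factorisation of the Dirichlet heat kernel}
A doubling property of the free kernel near a given time is enough for the factorisation to hold at that time.

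\begin{theorem}\label{thm:fact}
Assume $(AC)$. Let $t,r>0$ and $A\ge1$ be such that $\p(\sup_{s\le t}|X_s|\le r)\ge1/2$ and
\begin{equation}\label{doub}
A^{-1}p_t(z)\le p_s(z')\le Ap_t(z),\qquad\text{whenever }\ t/2\le s\le t,\ \ |z'-z|\le(|z|+r)/2 .
\end{equation}
Then for $x,y>0$, with constants depending only on $A$,
\[
q_t^*(x,y)\asymp\p_x(t<\tau_0^-)\,p_t(y-x)\,\p^*_y(t<\tau_0^-),\qquad q_t^*(y)\asymp\frac{\ell(t)\wedge h(y)}t\,p_t(y).
\]
Moreover, $\p_x(t<\tau_0^-)\asymp1\wedge h^*(x)\kappa^*(1/t,0)$ and $\p^*_y(t<\tau_0^-)\asymp1\wedge h(y)\kappa(1/t,0)$.
\end{theorem}

\subsection{Non-symmetric stable-like processes}
Let $\Phi$ be an increasing bijection of $(0,\infty)$ such that $\Phi(2x)/\Phi(x)$ and $\Phi^{-1}(2t)/\Phi^{-1}(t)$ are bounded. Assume that
\begin{equation}\label{HK}
p_t(z)\asymp\frac1{\Phi^{-1}(t)}\wedge\frac t{|z|\Phi(|z|)},\qquad t>0,\ z\in\R,
\end{equation}
where the constants may now depend on the process. This is the usual estimate for stable-like processes. It holds, for instance,
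for finite sums of independent strictly stable processes with jumps of both signs, whatever their indices and skewness.

\begin{corollary}\label{cor:HK}
Under \eqref{HK}, the conclusions of Theorem \ref{thm:fact} hold uniformly in $t>0$, and
\[
f_t(x)\asymp\frac{1\wedge h(x)\kappa(1/t,0)}x\quad\text{if }\Phi(x)\le t,\qquad\quad
f_t(x)\asymp\frac t{x\Phi(x)}\quad\text{if }\Phi(x)\ge t .
\]
\end{corollary}

\subsection{Unimodal L\'evy processes}
Assume that $X$ is symmetric and unimodal, that is, each $p_t$ is even and non-increasing on $(0,\infty)$. By \cite{Wa}, this means that
$\nu$ has a density with the same properties. This class contains all subordinate Brownian motions which are not compound Poisson.
L\'evy's inequality states that $\p(X_t>x)\le\p(\oX_t>x)\le2\p(X_t>x)$. Part (b) below is its counterpart for densities.
It holds for heavy and light tails alike, and involves no change of scale in $t$ or $x$.

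\begin{theorem}\label{thm:uni}
Let $X$ be symmetric and unimodal, and let $t>0$.
\begin{itemize}
\item[(a)] If $F$ is any of the functions $q_t^*$, $f_t$, $h'$, then $F(y)\le32\,(y/x)\,F(x)$ for all $0<x\le y$ outside a null set.
\item[(b)] If $\p(\sup_{s\le t}|X_s|\le r)\ge1/2$, then for almost every $x\ge4r$,
\[
\frac1{128}\,p_t(x)\le f_t(x)\le128\,p_t(x).
\]
\end{itemize}
\end{theorem}

The lower bounds of Bogdan, Grzywny and Ryznar \cite{BGR15} for exit times of isotropic processes from smooth domains rely on their
condition (H). It requires that the renewal function $h$ of one coordinate satisfies
\begin{equation}\label{condH}
h(z)-h(y)\le H_r\,h'(x)\,(z-y),\qquad0<x\le y\le z\le5x\le5r .
\end{equation}
They verified it under scaling conditions and for special subordinate Brownian motions. To our knowledge, it was not known in general.

\begin{corollary}\label{cor:H}
For every isotropic unimodal L\'evy process in $\R^d$ with unbounded characteristic exponent, \eqref{condH} holds with $H_r=160$,
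for all $r>0$ and all points $x$ where $h$ is differentiable.
\end{corollary}

So (H) can be removed from the hypotheses of \cite{BGR15} for all these processes. For example, their estimate shows that the mean exit time
from the ball of radius $r$, starting at distance $\delta$ from the boundary, is comparable to $h(\delta)h(r)$, with constants depending only on $d$.

\subsection{A ballot theorem for random walks}
Let $S$ be a random walk on $\mathbb Z$ with $\p(S_1>0)>0$. Let $T$ be its first strict ascending ladder epoch, and set
$\kappa(\alpha,\beta)=1-\e(e^{-\alpha T-\beta S_T};T<\infty)$.

\begin{corollary}\label{cor:rw}
Let $n,k\ge1$ and $\eps\in(0,1/2]$, and let $R$ be the set of integer points of $[(1-\eps)n,n]\times[(1-\eps)k,k]$. Then
\[
c\min_{(j,y)\in R}\p(S_j=y)\le n\,\kappa\Big(\frac1{\eps n},\frac1{\eps k}\Big)\,\p(S_1>0,\dots,S_n>0,\,S_n=k)
\le\frac C\eps\max_{(j,y)\in R}\p(S_j=y).
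\]
\end{corollary}

For a centred aperiodic walk with finite variance and $k=O(\sqrt n)$, this gives the order $k/n^{3/2}$ of Addario-Berry and Reed \cite{ABR}.
The corollary shows what replaces it when no moment is assumed.

\section{Proofs}\label{sec:proofs}

We first prove the results of Section \ref{sec:not}. Then we turn to the estimates, the asymptotic results and the applications.

\subsection{Proofs of auxiliary results}\label{sub:aux}

\begin{proof}[Proof of Lemma \ref{lem:box}]
Let $B=[0,t]\times[0,x]$ and $k=\kappa(1/t,1/x)$. Since $\int e^{-s/t-z/x}g(ds,dz)=1/k$, we have $g(B)\le e^2/k$. On the other hand,
\[
1-\p(Z_u\in B)\le\frac{1-e^{-uk}}{1-e^{-1}}\le2uk,
\]
so that $g(B)\ge1/(4k)$. The same argument applies when $t$ or $x$ is infinite. The other assertions follow from the L\'evy--Khintchine
formula for $\kappa$. In particular, it gives $\kappa(\alpha,0)\vee\kappa(0,\beta)\le\kappa(\alpha,\beta)\le\kappa(\alpha,0)+\kappa(0,\beta)$.
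\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
If $F\ge0$ vanishes when $\xi=0$, then independence and stationarity of the increments give
\begin{equation}\label{split}
\iint F(\xi,\eta)\,m(d\xi)\,g(d\eta)=\int_0^\infty dw\int_0^w\frac{du}u\,\e F(Z_u,Z_w-Z_u).
\end{equation}
The three integrands in the theorem have this property. Killing at rate $k$ only multiplies $dw$ by $e^{-kw}$, both here and in the definition
of $g$. As we shall argue for fixed $w$, we may assume that $Z=(Z^1,Z^2)$ is not killed.

Let $(b_1,b_2)$ be the drift and $\Pi$ the L\'evy measure of $Z$, and put $\Pi_i(d\theta)=b_i\delta_0(d\theta)+\theta_i\Pi(d\theta)$.
We apply the Mecke formula \cite[Theorem 4.1]{LP} to the jumps of $Z$. For $\psi\ge0$ and $0<u\le w$, it gives
\begin{align}
\frac1u\,\e\big(Z^i_u\,\psi(Z_u,Z_w)\big)&=\int\Pi_i(d\theta)\,\e\,\psi(Z_u+\theta,Z_w+\theta),\label{mecke}\\
\e\int_{(0,w]}\psi(Z_u,Z_w)\,dZ_u^i&=\int_0^wdu\int\Pi_i(d\theta)\,\e\,\psi(Z_u+\theta,Z_w+\theta).\nonumber
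\end{align}
Therefore
\[
\int_0^w\frac{du}u\,\e\big(Z^i_u\,\psi(Z_u,Z_w)\big)=\e\int_{(0,w]}\psi(Z_u,Z_w)\,dZ_u^i .
\]
With $\psi(Z_u,Z_w)=\varphi(Z_w)$, this and \eqref{split} give \eqref{key3}. With
$\psi(Z_u,Z_w)=\varphi(Z_w)\ind_{\{Z_u^i\le a(Z_w)\}}$, they give \eqref{key2}. Indeed, for each path and each level $a\ge0$,
we have $\int\ind_{\{Z^i_u\le a\}}dZ^i_u\le a$.

When $\psi$ depends only on $Z_w$, the right-hand side of \eqref{mecke} does not depend on $u$. Hence
$\e(Z_w^i-Z_u^i\,|\,Z_w)=(1-u/w)Z_w^i$. By Markov's inequality applied to each coordinate,
\[
\p(Z_w-Z_u\le\eps Z_w\,|\,Z_w)\ge1-\frac2\eps\Big(1-\frac uw\Big).
\]
The integral of the right-hand side against $du/u$ over $[(1-\eps/2)w,w]$ is at least $\int_0^{\eps/2}(1-2v/\eps)\,dv=\eps/4$.
Together with \eqref{split}, this proves \eqref{key1}.
\end{proof}

\noindent{\it Fixed times.}
Theorem \ref{thm:key} produces inequalities between measures in time and space, hence inequalities between measures in space for almost every $t$.
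Let us explain once how they extend to every $t$. They have the form $cA_t\le B_t\le CA_t$, where $A_t$ is $q_t^*(\cdot)$, $\p(\oX_t\in\cdot)$ or
$q_t^*(x,\cdot)$, and $B_t$ is an integral over a region defined by non-strict inequalities. Take a non-negative $\varphi\in C_c(0,\infty)$, and
let $t_n\uparrow t$ along times where the inequalities hold.

Since $X$ has no fixed discontinuity, $A_{t_n}(\varphi)\to A_t(\varphi)$. For the entrance law, this uses the Markov property of $n^*$.
The reverse Fatou lemma gives $\limsup_nB_{t_n}(\varphi)\le B_t(\varphi)$. Where a factor $1/u$ occurs, domination comes from the boundedness of
$\p(X_u\ge b)/u$ for $b>0$. So the first inequality holds at $t$.

The second inequality is always obtained by restricting an exact identity, namely \eqref{key3}, its convolution in time with
$g^*(ds,[0,\infty))$, or \eqref{cyc} below. We first restrict it to the region where the constraints involving $t$ and the terminal position are strict.
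By Fatou's lemma, the resulting inequality holds at $t$, and it implies the required one. So from now on we argue with measures in time and space.

\subsection{Proofs of estimates}

\begin{proof}[Proof of Theorem \ref{thm:q}]
By \eqref{key3} with $i=1$, \eqref{mU} and \eqref{gq},
\[
t\,q_t^*(dx)\,dt=\int_{[0,t)\times[0,x)}g(ds,dz)\,\p(z+X_{t-s}\in dx)\,dt .
\]
Restricting the domain of integration gives the second inequality in \eqref{q:meas}. The first one is \eqref{key1}, because the factor
$1/(t-s)$ in \eqref{mU} is at most $2/t$ when $s\le\eps t$. Under $(AC)$, the middle term has density
$t^{-1}\int_{[0,\eps t]\times[0,\eps x]}p_{t-s}(x-z)\,g(ds,dz)$, so \eqref{q:dens} follows from Lemma \ref{lem:box}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:f}]
Let $\widetilde g$ be the image of $\ind_{\{\eta_2\le\eps(\xi_2+\eta_2)\}}m(d\xi)g(d\eta)$ under $(\xi,\eta)\mapsto\xi+\eta$.
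On $(0,\infty)^2$ we have $\widetilde g\ge\eps g/4$, by \eqref{key1}. The constraint implies $\xi_2\ge(\xi_2+\eta_2)/2$, so \eqref{key3} with $i=2$
gives $\widetilde g\le2g$. We convolve these inequalities in the time variable with $g^*(ds,[0,\infty))$. By \eqref{supg} and \eqref{mU}, the result is
\eqref{f:meas}, and \eqref{f:dens} is its density form. Integrating out the time variable instead gives \eqref{h:dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kill}]
Fix $x>0$ and set $Q(dt,dy)=q_t^*(x,dy)\,dt$ on $(0,\infty)^2$. To a pair $(\alpha,\beta)$ of points of $[0,\infty)^2$ we associate
\[
t=\alpha_1+\beta_1,\qquad y=x-\alpha_2+\beta_2 .
\]
By \eqref{WH}, $Q$ is the image of $g^*(d\alpha)g(d\beta)$ restricted to $\{\alpha_2\le x\}$, which is the same set as $\{\beta_2\le y\}$.
To a triple $(\alpha',\beta',\omega)$, with $\omega\in(0,\infty)\times\R$, we associate
\[
t=\alpha'_1+\beta'_1+\omega_1,\qquad y=x-\alpha'_2+\beta'_2+\omega_2 .
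\]
For a set $E$ of triples, let $M_E$ be the image on $(0,\infty)^2$ of $g^*(d\alpha')g(d\beta')U(d\omega)$ restricted to $E$. Put
\[
E_\eps=\{\alpha_1'+\beta_1'\le\eps t,\ \alpha_2'\le\eps x,\ \beta_2'\le\eps y\}.
\]
By \eqref{WH} and the Markov property, the middle term of \eqref{k:meas}, multiplied by $t\,dt$, is $M_{E_\eps}$. So we must prove that
$c\eps^3\,tQ\le M_{E_\eps}\le tQ$.

\smallskip
{\it Step 1: an identity.} Write $t=\beta_1+\alpha_1$ in $tQ$. In the first term, we use \eqref{key3} with $i=1$ and \eqref{mU} to split
$\beta=\beta'+\omega$. This gives $M_E$ with $E=\{\omega_2>0,\,\alpha_2'\le x\}$. In the second term we split $\alpha$ in the same way, and we obtain
$M_E$ with $E=\{\omega_2<0,\,\beta_2'\le y\}$. The condition $\beta'_2\le y$ is automatic on the first set, and $\alpha_2'\le x$ is automatic on the
second. Hence
\begin{equation}\label{cyc}
tQ=M_{\{\alpha_2'\le x,\ \beta_2'\le y\}}\ge M_{E_\eps}.
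\end{equation}

\smallskip
{\it Step 2: the longer part of the path.} Let $\delta=\eps/2$, and let $Q_1$ be the part of $Q$ which comes from $\{\beta_1\ge t/2\}$.
For fixed $\alpha$, we apply \eqref{key1} with parameter $\delta$ to the variable $\beta$. At the cost of a factor $4/\delta$, it replaces
$g(d\beta)$ by $m(d\xi)g(d\beta')$, where $\beta=\xi+\beta'$ and $\beta'\le\delta\beta$. Then
\[
\beta_1'\le\delta t,\qquad\beta_2'\le\delta y,\qquad\xi_1\ge t/4 .
\]
By the last inequality and \eqref{mU}, $t\,m(d\xi)$ may be replaced by $4U(d\xi)$.

\smallskip
{\it Step 3: the shorter part of the path.} If $\alpha_1\le\delta t$ and $\alpha_2\le\delta x$, then $(\alpha,\beta',\xi)\in E_\eps$.
So this case contributes at most $(16/\delta)M_{E_\eps}$ to $tQ_1$.

Otherwise we apply \eqref{key1} to $\alpha$ as well. At the cost of another factor $4/\delta$, it replaces $g^*(d\alpha)$ by
$m^*(d\chi)g^*(d\alpha')$, where $\alpha=\chi+\alpha'$ and $\alpha'\le\delta\alpha$. Then $\alpha_1'\le\delta t$ and $\alpha_2'\le\delta x$.
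Moreover, either $\delta t/2\le\chi_1\le t$ or $\delta x/2\le\chi_2\le x$, so that
\begin{equation}\label{weight}
1\le\frac2\delta\Big(\frac{\chi_1}t\ind_{\{\chi_1\le t\}}+\frac{\chi_2}x\ind_{\{\chi_2\le x\}}\Big).
\end{equation}
Put $\omega=\xi+(\chi_1,-\chi_2)$. Then $(\alpha',\beta',\omega)\in E_\eps$, and this triple has the same $(t,y)$ as $(\alpha,\beta)$.
We insert the right-hand side of \eqref{weight} in the integral and drop all constraints except $(\alpha',\beta',\omega)\in E_\eps$.
For fixed $\alpha'$ and $\beta'$, both $t$ and $y$ are functions of $\omega$. So \eqref{keyU}, for the dual process, applies to each of the two terms.
It bounds the image of the weighted measure $m^*(d\chi)U(d\xi)$ by $(4/\delta)U(d\omega)$. Altogether,
\[
tQ_1\le\Big(\frac{16}\delta+\frac{256}{\delta^3}\Big)M_{E_\eps}.
\]
The part of $Q$ which comes from $\{\alpha_1>t/2\}$ is treated in the same way, with $(\alpha,x)$ and $(\beta,y)$ exchanged. The level $x$ in
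\eqref{weight} is then replaced by $y$, which is allowed because $a$ may depend on $\omega$ in \eqref{keyU}. This proves \eqref{k:meas}.

\smallskip
Under $(AC)$, the middle term of \eqref{k:meas} has density
\begin{equation}\label{k:avg}
\frac1t\int_0^{\eps t}\e\big(p_{t-s}(y-x-X_s);\,-\uX_s\le\eps x,\,X_s-\uX_s\le\eps y\big)\,ds .
\end{equation}
Here $p$ is evaluated only on $R$. By \eqref{WH}, the same integral with $p$ replaced by $1$ is at least
$g^*([0,\eps t/2]\times[0,\eps x])\,g([0,\eps t/2]\times[0,\eps y])$, and at most this product with $\eps t$ in place of $\eps t/2$.
Lemma \ref{lem:box} now gives \eqref{k:dens}.
\end{proof}

\subsection{Proofs of asymptotic results}
We subtract \eqref{key2} from \eqref{key3}, taking first $i=2$ and $a(t,x)=\delta x$, and then $i=1$ and $a(t,x)=\delta t$. This yields
\begin{align}
(1-\delta)\,q_t^*(dx)&\le\int_{[0,t)\times[0,(1-\delta)x]}g(ds,dz)\Big(1-\frac zx\Big)\frac{\p(z+X_{t-s}\in dx)}{t-s}\le q_t^*(dx),\label{as1}\\
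(1-\delta)\,t\,q_t^*(dx)&\le\int_{[0,(1-\delta)t]\times[0,x]}g(ds,dz)\,\p(z+X_{t-s}\in dx)\le t\,q_t^*(dx).\label{as2}
\end{align}
By \eqref{supg}, \eqref{as1} remains true when $q_t^*(dx)$ and $g(ds,dz)$ are replaced by $\p(\oX_t\in dx)$ and $\p(\oX_s\in dz)\,ds$.
We also need the bounds
\begin{equation}\label{markov}
g([0,t]\times(a,\infty))\le\p(\oX_t\ge a)\,\ell(t),\qquad g((a,\infty)\times[0,x])\le\p(\oX_a\le x)\,h(x).
\end{equation}
They follow from the strong Markov property of $Z$ at the first passage of $H$, respectively $\tau$, above $a$, since $H_u=\oX_{\tau_u}$.

\begin{proof}[Proof of Theorem \ref{thm:asy}]
(a) Let $I$ be the density of the middle term of \eqref{as1}, and let $P=\p(\oX_t\ge a)$. We split the integral at $z=a$ and use \eqref{markov} to get
\[
(1-a/x)(1-\gamma)^+(1-P)\le\frac I{\ell(t)w}\le1+\gamma+AP .
\]
Since $I\le q_t^*(x)\le I/(1-\delta)$ and $\delta\le1/2$, the bound for $q_t^*(x)$ follows. The proof for $f_t(x)$ is the same, because
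$\p(\oX_s\in dz)\,ds$ gives mass $t$ to $[0,t]\times[0,\infty)$ and mass at most $tP$ to $[0,t]\times(a,\infty)$.

(b) Let $I$ be the density of the middle term of \eqref{as2}, and let $P=\p(\oX_a\le x)$. Splitting at $s=a$ gives
\[
(1-\gamma)^+(1-P)\le\frac I{h(x)w}\le1+\gamma+AP,
\]
and we conclude as in (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
We may assume that $\varphi\ge0$ and that $\varphi=0$ on $[0,b]$ for some $b>0$. The integral of $\varphi$ against the middle term of \eqref{as1} is
$\int_{s<t}\Psi(t-s,z)\,g(ds,dz)$, where
\[
\Psi(u,z)=\frac1u\,\e\Big(\frac{X_u}{z+X_u}\varphi(z+X_u);\ X_u\ge\delta(z+X_u)>0\Big).
\]
Only $X_u\ge\delta b$ contributes, so $\Psi$ is bounded. Recall that $u^{-1}\p(X_u\in\cdot)\to\nu$ as $u\to0$, on bounded continuous functions
which vanish near $0$. Therefore $\Psi(u,z)\to\int_{(0,\infty)}\varphi\,d\nu$ as $(u,z)\to(0,0)$. By \eqref{markov}, the probability measure
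$\ind_{\{s<t\}}g(ds,dz)/\ell(t)$ concentrates at the origin as $t\to0$. We let $t\to0$ and then $\delta\to0$ in \eqref{as1} to obtain the second limit.
The first one is proved in the same way.
\end{proof}

\subsection{Proofs of applications}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Constants may depend on $A$ in this proof. Let ${\bf e}$ be an independent exponential time with mean $t$, and put
\[
b(y)=\frac{\kappa(1/t,0)}{\kappa(1/t,1/y)}=\e\,e^{-\oX_{\bf e}/y},\qquad
b^*(x)=\frac{\kappa^*(1/t,0)}{\kappa^*(1/t,1/x)}=\e\,e^{\uX_{\bf e}/x}.
\]
These functions are non-decreasing and bounded by $1$. Restricting the expectations to $\{{\bf e}\le t\}$ gives
\begin{equation}\label{bsurv}
b(y)\ge c\,\p(\oX_t\le y),\qquad b^*(x)\ge c\,\p(\uX_t\ge-x).
\end{equation}
In particular $b(r)\ge c$ and $b^*(r)\ge c$. Note also that $t\,\kappa^*(1/t,1/x)\kappa(1/t,1/y)=1/(b^*(x)b(y))$. We claim that
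\begin{equation}\label{bb}
q_t^*(x,y)\asymp b^*(x)\,p_t(y-x)\,b(y).
\end{equation}
If $x\wedge y\le r$, then $x\vee y\le|y-x|+r$. So \eqref{doub} applies on the rectangle $R$ of Theorem \ref{thm:kill} with $\eps=1/2$, and
\eqref{bb} follows from \eqref{k:dens}. If $x\wedge y>r$, then $b^*(x)b(y)\ge c$, and the upper bound follows from $q_t^*(x,y)\le p_t(y-x)$.
For the lower bound, we take $\eps=1/2$ in \eqref{k:avg} and restrict the expectation to $\{-\uX_s\le r/2,\,X_s-\uX_s\le r/2\}$.
There $|X_s|\le r/2$, so by \eqref{doub}, \eqref{WH} and Lemma \ref{lem:box} the result is at least $c\,p_t(y-x)b^*(r)b(r)$. This proves \eqref{bb}.

By \eqref{doub}, the values of $p_t$ on $[-r,2r]$ are comparable to each other. Hence $\p(X_t\ge r)\ge c\,\p(|X_t|\le r)\ge c/2$.
Integrating \eqref{bb} over $y\ge x+r$ gives $\p_x(t<\tau_0^-)\ge c\,b^*(x)$, and the reverse inequality is in \eqref{bsurv}.
The hypotheses also hold for $-X$, so $\p_y^*(t<\tau_0^-)\asymp b(y)$. The remaining assertions follow from \eqref{q:dens} and Lemma \ref{lem:box}.
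\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HK}]
Both $\Phi$ and $\Phi^{-1}$ grow at least like a positive power. So \eqref{HK} gives $\p(|X_s|>y)\le Cs/\Phi(y)$. By Etemadi's maximal inequality,
$\p(\sup_{s\le t}|X_s|\le r)\ge1/2$ when $r$ is a large fixed multiple of $\Phi^{-1}(t)$. Then $p_t(z)\asymp t/((|z|+r)\Phi(|z|+r))$, and
\eqref{doub} holds uniformly in $t$. In particular $\p(\oX_t\le x)\asymp b(x)\asymp1\wedge h(x)\kappa(1/t,0)$, with $b$ as in the previous proof.
This quantity changes by a bounded factor when $t$ or $x$ is doubled. By \eqref{f:dens},
\[
f_t(x)\asymp\int_0^tp_s(x)\,\p(\oX_{t-s}\le x/2)\,\frac{ds}s .
\]
If $\Phi(x)\ge t$, then $p_s(x)/s\asymp1/(x\Phi(x))$ and the probability is bounded below, which gives the result.

Let $\Phi(x)\le t$. Then $\int_0^{t/2}p_s(x)\,ds/s\asymp1/x$, so the integral over $(0,t/2)$ is of order $b(x)/x$. The integral over $(t/2,t)$ is at most
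\[
\frac C{t\,\Phi^{-1}(t)}\int_0^t\p(\oX_u\le x)\,du\le\frac{C\,b(x)}x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
(a) We discard the null set where the density forms of \eqref{q:meas}, \eqref{f:dens} and \eqref{h:dens} fail for some $\eps=2^{-k}$.
Given $x\le y$, choose such an $\eps$ with $x/(4y)<\eps\le x/(2y)$. If $z\le\eps y$, then $z\le x/2$ and $p_s(y-z)\le p_s(x-z)$.
So in each of the three inequalities, the middle term at $y$ with parameter $\eps$ is at most the middle term at $x$ with parameter $1/2$.
This gives $F(y)\le(8/\eps)F(x)\le32(y/x)F(x)$.

(b) The hypothesis also holds at all smaller times. By weak continuity in time, it is therefore enough to prove the inequalities for almost every pair
$(t,x)$ with $x\ge4r$ and $\p(\sup_{s\le t}|X_s|\le r)\ge1/2$. By symmetry, $\p(0\le X_u\le x/4)\ge1/4$ for all $u\le t$.
The strong Markov property at the first passage above $v\in[0,x/2)$ then gives
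\[
\p(v<\oX_u\le x/2)\le4\,\p(v\le X_u\le3x/4),\qquad u\le t .
\]
The laws of $\oX_u$ and $X_u$ have no atoms, and $v\mapsto p_s(x-v)$ is non-decreasing on $[0,x)$. Integrating over the level sets of this function, we get
\[
\e\big(p_s(x-\oX_{t-s});\,\oX_{t-s}\le x/2\big)\le4\int_{x/4}^xp_s(y)\,p_{t-s}(x-y)\,dy .
\]
We now use \eqref{f:dens} with $\eps=1/2$, and then \eqref{keyU} with $i=2$ and $a(t,x)=x$:
\[
f_t(x)\le\frac{128}x\int_0^t\frac{ds}s\int_0^xy\,p_s(y)\,p_{t-s}(x-y)\,dy\le128\,p_t(x).
\]

For the other bound, \eqref{WH} and \eqref{supg} read
\[
p_t(x)=\int_{s<t}q^*_{t-s}(x+a)\,g^*(ds,da),\qquad f_t(x)=\int_{s<t}q^*_{t-s}(x)\,g^*(ds,da).
\]
By (a), the region $a\le x$ contributes at most $64f_t(x)$ to $p_t(x)$. If $a>x$, then \eqref{key1} with $\eps=1/2$ and the monotonicity of $p$ give
\[
q_u^*(x+a)\le8\int_{v<u}\frac{p_{u-v}(x)}{u-v}\,g(dv,[0,\infty)).
\]
By \eqref{WH}, the convolution of $g(\cdot,[0,\infty))$ and $g^*(\cdot,[0,\infty))$ is the Lebesgue measure. So the region $a>x$ contributes at most
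$8\int_0^tp_s(x)\,ds/s$. Finally, \eqref{f:dens} and the bound $\p(\oX_t\le x/2)\ge1/2$ show that $\int_0^tp_s(x)\,ds/s\le4f_t(x)$.
Hence $p_t(x)\le96f_t(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
Each coordinate of the process is symmetric and unimodal, and is not a compound Poisson process. We apply Theorem \ref{thm:uni}(a) to $h'$ at points
$x'<x\le v$, and we average over $x'$ in a small interval to the left of $x$. If $h$ is differentiable at $x$, this gives $h'(v)\le160\,h'(x)$ for almost every
$v\in[x,5x]$. It remains to integrate over $v\in[y,z]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rw}]
Let $Z$ jump at rate one with steps distributed as $(T,S_T)$, and be killed at the first step with $T=\infty$. Its Laplace exponent is $\kappa$, and $g$ is
the renewal measure of the strict ascending ladder process of $S$. By the duality lemma and the Spitzer--Baxter identity, see \cite{AD}, for $n,k\ge1$,
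\[
g(\{(n,k)\})=\p(S_1>0,\dots,S_n>0,\,S_n=k),\qquad m(\{(n,k)\})=\p(S_n=k)/n .
\]
Theorem \ref{thm:key} and the proof of Lemma \ref{lem:box} apply to this $Z$. So the proof of Theorem \ref{thm:q} gives the result.
\end{proof}

\end{document}
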